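\documentclass{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}}%
{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wb}{\overline}
\newcommand{\one}{{\mathbf 1}}
\begin{document}
\begin{center}
{\bf\Large Smoothing vector-valued functions\\[1.5mm]
by mollifying their samples}\vspace{3mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

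\begin{abstract}
Let $F$ be a locally convex space and $\Omega\sub\R^d$ be open.
For finite~$\ell$, Gl\"ockner constructed continuous linear operators
from $C^\ell(\Omega,F)$ to $F\otimes C^\infty_c(\Omega,\R)$ which converge
to the identity and enlarge supports in a controlled way.
We give a short proof of his theorem: sample the function on a fine grid
and mollify the resulting step function.
The operators use no derivatives, and one sequence serves for
all~$\ell$, including $\ell=\infty$.
His theorem on extension operators for closed convex sets follows quickly.
\end{abstract}

\section{Introduction and statement of the results}
Throughout, $F$ is a real Hausdorff locally convex space, not assumed
complete, and $\Omega\sub\R^d$ is open.
For $\ell\in\N_0\cup\{\infty\}$, the space $C^\ell(\Omega,F)$ consists of the
maps $\Omega\to F$ whose partial derivatives of order at most~$\ell$ exist and are
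continuous. It carries the topology of compact convergence of these
derivatives, and $C(\Omega,F):=C^0(\Omega,F)$.
A subscript~$K$ indicates the subspace of functions supported in~$K$.
If $V$ is a vector space of real-valued functions, then $F\otimes V$ denotes
the span of the maps $fv\colon x\mapsto f(x)v$ with $f\in V$ and $v\in F$.
By a \emph{compact exhaustion} of~$\Omega$ we mean compact sets $K_1,K_2,\ldots$
with union~$\Omega$ such that each $K_n$ lies in the interior $K_{n+1}^0$
of its successor.

\begin{thm}\label{main}
For each compact exhaustion $(K_n)_{n\in\N}$ of~$\Omega$, there are
continuous linear maps
\[
S_n\colon C(\Omega,F)\to C^\infty(\Omega,F)\qquad(n\in\N)
\]
such that:
\begin{itemize}
\item[\rm(a)]
For every $\ell\in\N_0\cup\{\infty\}$ and $\gamma\in C^\ell(\Omega,F)$,
the sequence $S_n(\gamma)$ converges to~$\gamma$ in $C^\ell(\Omega,F)$,
uniformly for $\gamma$ in compact subsets of $C^\ell(\Omega,F)$.
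\item[\rm(b)]
The image of $S_n$ lies in $F\otimes C^\infty_{K_{n+1}}(\Omega,\R)$.
\item[\rm(c)]
If $m\geq n$, then $S_m$ maps $C_{K_n}(\Omega,F)$ into
$F\otimes C^\infty_{K_{n+1}}(\Omega,\R)$.
\end{itemize}
\end{thm}

Restricting the $S_n$ to $C^\ell(\Omega,F)$ for a fixed finite~$\ell$,
we recover Gl\"ockner's smoothing theorem \cite[Theorem~1.1]{Glo} together
with its supplement on compact convergence \cite[Remark~3.7]{Glo}.
His proof, the only earlier one known to us, glues Taylor polynomials of
order~$\ell$ with a periodic partition of unity. The error is controlled by
the Leibniz rule, polarization, and Taylor's formula for maps into spaces of
polynomials. The resulting operators depend on~$\ell$ and are defined only on
$C^\ell$-functions.
The proof below rests on a single estimate for real-valued functions, obtained
by integration by parts and the Mean Value Theorem.
It needs no Taylor expansions, cut-off functions or vector-valued integrals.\\[2.3mm]
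The ingredients are classical, and the closest antecedent is the proof
in Tr\`eves' book that $F\otimes C^\infty_c(\Omega,\R)$ is dense in
$C^\ell(\Omega,F)$ (\cite[Proposition~44.2]{Tre}; see \cite{Kru} for a summary
and a weighted version). There one cuts off~$\gamma$, approximates the result
uniformly by a function with finite-dimensional span, and convolves.
The uniform approximation is chosen after~$\gamma$ and a seminorm on~$F$
are given, so this argument does not yield a sequence of operators.
Our point is that the choice can be made in advance.
Derivatives of the mollifier are large, but they only occur if $\gamma$ is~$C^1$.
In that case, sampling on a grid of mesh~$\delta$ causes an error $O(\delta)$,
and a sufficiently small~$\delta$, depending on the mollifier alone,
compensates for them.
Replacing a convolution by a finite sum is also a standard device
in distribution theory \cite[Lemma~4.1.3]{Hor}, and kernels wider than the mesh
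are familiar from particle methods \cite{Rav} and
quasi-interpolation~\cite{LMS}.\\[2.3mm]
As an application, we reprove \cite[Theorem~1.3]{Glo}.
For a closed convex set $R\sub\R^d$ with non-empty interior,
$C^\ell(R,F)$ consists of the continuous maps $R\to F$ which are $C^\ell$
on~$R^0$ and whose derivatives of order at most~$\ell$ extend continuously
to~$R$. It is topologized as before. An \emph{extension operator} is a
continuous linear right inverse of the restriction map
$C^\ell(\R^d,F)\to C^\ell(R,F)$.

\begin{cor}[Gl\"ockner]\label{ext}
Let $R$ be as above, $\ell\in\N_0\cup\{\infty\}$, and $F$ be sequentially
complete. If there is an extension operator $C^\ell(R,\R)\to C^\ell(\R^d,\R)$,
then there is an extension operator $C^\ell(R,F)\to C^\ell(\R^d,F)$.
\end{cor}

For finite~$\ell$, Jakob \cite{Jak} has since obtained such operators for
arbitrary~$F$, so the main interest lies in $\ell=\infty$.
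This case is treated in \cite{Glo} with a fourfold iterated limit and a
completed tensor product. Here a single limit suffices.

\section{Preliminaries}
We use the maximum norm on~$\R^d$ and write $\wb{B}_r(x)$ for its closed
balls. The topology of $C^\ell(\Omega,F)$ is given by the seminorms
\[
\|\gamma\|_{C^k,K,q}:=\max_{|\alpha|\leq k}\,\sup_{x\in K}\,
q(\partial^\alpha\gamma(x)),
\]
where $k\leq\ell$ is finite, $K\sub\Omega$ is compact and $q$ is a continuous
seminorm on~$F$. It suffices to take for $K$ the members of a compact
exhaustion. The same notation is used for $C^\ell(R,F)$, and $q$ is omitted
if $F=\R$ and $q=|\cdot|$.

By the Hahn--Banach Theorem,
\begin{equation}\label{HB}
q(v)=\sup\{|\lambda(v)|\colon \lambda\in F',\ |\lambda|\leq q\}
\quad\mbox{for all $v\in F$,}
\end{equation}
where $F'$ is the space of continuous linear functionals on~$F$.
Since $\partial^\alpha(\lambda\circ\gamma)=\lambda\circ\partial^\alpha\gamma$,
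this will reduce our estimates to the case $F=\R$.

\section{Proof of Theorem~\ref{main}}
\begin{numba}\label{constr}
(The operators).
As $K_n$ is a compact subset of $K_{n+1}^0$, we can choose
$\ve_1\geq\ve_2\geq\cdots$ with $0<\ve_n\leq 1/n$ and
\begin{equation}\label{eps}
K_n+\wb{B}_{2\ve_n}(0)\sub K_{n+1}.
\end{equation}
Let $\rho_n\colon\R^d\to[0,\infty[$ be a smooth function with integral~$1$
and support in $\wb{B}_{\ve_n}(0)$.
Then choose $\delta_n\in\,]0,\ve_n]$ so small that
\begin{equation}\label{delta}
d\,\delta_n\,\|\partial^\alpha\rho_n\|_{L^1}\leq \frac{1}{n}
\quad\mbox{whenever $|\alpha|\leq n$.}
\end{equation}
The cubes $Q_{n,z}:=z+[0,\delta_n[^d$, for $z\in\delta_n\Z^d$,
partition~$\R^d$. Each of the functions $\phi_{n,z}:=\rho_n*\one_{Q_{n,z}}$
is smooth and supported in $\wb{B}_{2\ve_n}(z)$.
For $\gamma\in C(\Omega,F)$ and $x\in\Omega$, we define
\begin{equation}\label{Sn}
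S_n(\gamma)(x):=\sum_{z\in K_n\cap\,\delta_n\Z^d}\phi_{n,z}(x)\,\gamma(z).
\end{equation}
The sum is finite. The evaluations $\gamma\mapsto\gamma(z)$ are continuous
and linear, and so are the maps $F\to C^\infty(\Omega,F)$,
$v\mapsto\phi_{n,z}v$. Hence $S_n\colon C(\Omega,F)\to C^\infty(\Omega,F)$
is continuous and linear.
\end{numba}

\begin{la}\label{key}
Let $|\alpha|\leq k\leq n$, $\gamma\in C^k(\Omega,F)$, and $q$ be a continuous
seminorm on~$F$. If the ball $B:=\wb{B}_{2\ve_n}(x)$ is contained in~$K_n$, then
\[
q\big(\partial^\alpha S_n(\gamma)(x)-\partial^\alpha\gamma(x)\big)
\;\leq\;
\sup_{y\in B}\,q\big(\partial^\alpha\gamma(y)-\partial^\alpha\gamma(x)\big)
+\frac{1}{n}\,\|\gamma\|_{C^k,B,q}.
\]
\end{la}
\begin{proof}
We have $\lambda\circ S_n(\gamma)=S_n(\lambda\circ\gamma)$ for $\lambda\in F'$.
By (\ref{HB}), we may therefore assume that $F=\R$ and $q=|\cdot|$.

For $y\in\R^d$, let $[y]$ be the point $z\in\delta_n\Z^d$ with $y\in Q_{n,z}$.
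If $y\in\wb{B}_{\ve_n}(x)$, then $[y]\in B\sub K_n$, so that the cube containing~$y$
occurs in~(\ref{Sn}). Differentiating the convolutions, we get
\begin{equation}\label{rep}
\partial^\alpha S_n(\gamma)(x)=\int(\partial^\alpha\rho_n)(x-y)\,\gamma([y])\,dy;
\end{equation}
here and below, integrals are taken over $\wb{B}_{\ve_n}(x)$.
If $\alpha=0$, then (\ref{rep}) is an average of values of~$\gamma$ on~$B$,
and the assertion follows.

Now let $\alpha\neq 0$. Integration by parts gives
$\int(\partial^\alpha\rho_n)(x-y)\gamma(y)\,dy
=\int\rho_n(x-y)\,\partial^\alpha\gamma(y)\,dy$, whence
\begin{align}
\partial^\alpha S_n(\gamma)(x)-\partial^\alpha\gamma(x)
&=\int\rho_n(x-y)\big(\partial^\alpha\gamma(y)-\partial^\alpha\gamma(x)\big)\,dy
\notag\\
&\quad+\int(\partial^\alpha\rho_n)(x-y)\big(\gamma([y])-\gamma(y)\big)\,dy.
\label{split}
\end{align}
The first integral is bounded in absolute value by the supremum in the
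assertion. As $k\geq 1$, the Mean Value Theorem on the convex set~$B$ yields
$|\gamma([y])-\gamma(y)|\leq d\,\delta_n\|\gamma\|_{C^k,B}$.
By (\ref{delta}), the second integral is thus bounded in absolute value by
$\frac1n\|\gamma\|_{C^k,B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(b) and (c). If $m\geq n$ and $z\in K_n$, then $\phi_{m,z}$ is supported in
$\wb{B}_{2\ve_n}(z)\sub K_{n+1}$, by (\ref{eps}). Only points $z\in K_n$
contribute to $S_m(\gamma)$ if $m=n$, or if $\gamma$ is supported in~$K_n$.
This proves both claims.\\[2.3mm]
(a) Fix $j\in\N$, a finite $k\leq\ell$ and a continuous seminorm~$q$ on~$F$.
Let $n>\max\{j,k\}$. For $x\in K_j$, we have
$\wb{B}_{2\ve_n}(x)\sub K_{j+1}\sub K_n$, so Lemma~\ref{key} applies.
Since $\ve_n\to0$ and the $\partial^\alpha\gamma$ with $|\alpha|\leq k$ are
uniformly continuous on~$K_{j+1}$, it shows that
\[
\|S_n(\gamma)-\gamma\|_{C^k,K_j,q}\to 0
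\quad\mbox{for each $\gamma\in C^\ell(\Omega,F)$.}
\]
It also shows that
$\|S_n(\gamma)-\gamma\|_{C^k,K_j,q}\leq 3\,\|\gamma\|_{C^k,K_{j+1},q}$.
Given a compact set $A\sub C^\ell(\Omega,F)$ and $r>0$, cover~$A$ by finitely
many balls of radius~$r$ for the seminorm $\|\cdot\|_{C^k,K_{j+1},q}$,
with centres~$\gamma_i$. By linearity,
\[
\sup_{\gamma\in A}\|S_n(\gamma)-\gamma\|_{C^k,K_j,q}
\leq 3r+\max_i\|S_n(\gamma_i)-\gamma_i\|_{C^k,K_j,q}\leq 4r
\]
for all large~$n$. So the convergence is uniform on~$A$.
\end{proof}

\begin{rem}
The operators are almost contractive. Cancelling $\partial^\alpha\gamma(x)$
in (\ref{split}), and using (\ref{rep}) for $\alpha=0$, we find that
\[
\|S_n(\gamma)\|_{C^k,K_j,q}\leq\Big(1+\frac1n\Big)\|\gamma\|_{C^k,K_{j+1},q}
\quad\mbox{for $\gamma\in C^k(\Omega,F)$ and $n>\max\{j,k\}$.}
\]
Compare \cite[Lemma~3.1]{Glo}, where the constant in the corresponding
bound depends on the dimension and the order of differentiability.
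\end{rem}

\section{Proof of Corollary~\ref{ext}}
We first approximate up to the boundary of~$R$, using dilations as in
\cite[Lemma~4.1]{Glo}. After a translation, we may assume that $0\in R^0$.
Set $R_j:=R\cap\wb{B}_j(0)$.

\begin{la}\label{convex}
There are linear maps $P_n\colon C(R,F)\to F\otimes C^\infty(R,\R)$ such that
$P_n(\gamma)\to\gamma$ in $C^\ell(R,F)$ for all $\ell\in\N_0\cup\{\infty\}$
and $\gamma\in C^\ell(R,F)$.
\end{la}
\begin{proof}
Let $t_n:=n/(n+1)$. By convexity, $tR\sub R^0$ and $tR_n\sub R_n^0$ for
$0\leq t<1$. Hence the sets $K_n:=t_nR_n$ form a compact exhaustion of
$\Omega:=R^0$. With the operators from~\ref{constr}, put
\[
P_n(\gamma)(x):=S_{n+1}(\gamma|_\Omega)(t_nx)\quad\mbox{for $x\in R$.}
\]
Let $j\in\N$ and $|\alpha|\leq\ell$. If $x\in R_j$ and $n\geq j$, then
$t_nx\in K_n$, and the ball $\wb{B}_{2\ve_{n+1}}(t_nx)$ lies in
$K_{n+1}\cap R_{j+1}$ by (\ref{eps}) and $2\ve_{n+1}\leq1$.
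On the compact set~$R_{j+1}$, the derivatives of~$\gamma$ of order at most
$|\alpha|$ are bounded and uniformly continuous. Lemma~\ref{key} therefore gives
\[
\partial^\alpha P_n(\gamma)(x)-t_n^{|\alpha|}(\partial^\alpha\gamma)(t_nx)\to0
\]
uniformly for $x\in R_j$. Also
$t_n^{|\alpha|}(\partial^\alpha\gamma)(t_nx)\to\partial^\alpha\gamma(x)$
uniformly on~$R_j$.
\end{proof}

\begin{numba}\label{seq}
We recall why $C^\ell(\R^d,F)$ is sequentially complete if $F$ is.
For a Cauchy sequence $(\eta_n)$ and $|\alpha|\leq\ell$, the functions
$\partial^\alpha\eta_n$ converge pointwise, hence uniformly on compact sets,
to a continuous function~$g_\alpha$. Let $|\alpha|<\ell$ and
$\beta:=\alpha+e_i$, where $e_i$ is a standard basis vector. The scalar case gives
$\partial_i(\lambda\circ g_\alpha)=\lambda\circ g_\beta$ for $\lambda\in F'$.
By the Mean Value Theorem and~(\ref{HB}),
\[
q\Big(\frac{g_\alpha(x+te_i)-g_\alpha(x)}{t}-g_\beta(x)\Big)
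\leq\sup_{|s|\leq|t|}q\big(g_\beta(x+se_i)-g_\beta(x)\big),
\]
which tends to~$0$ with~$t$. Thus $\partial_ig_\alpha=g_\beta$, and
$\eta_n\to g_0$ in $C^\ell(\R^d,F)$.
\end{numba}

\begin{proof}[Proof of Corollary~\ref{ext}]
Let $\cE$ be an extension operator for real-valued functions.
For $\eta=\sum_if_iv_i\in F\otimes C^\ell(R,\R)$, set
$\cE_0(\eta):=\sum_i\cE(f_i)v_i$. Then
$\lambda\circ\cE_0(\eta)=\cE(\lambda\circ\eta)$ for all $\lambda\in F'$,
so $\cE_0$ is well defined and linear. Moreover, $\cE_0(\eta)|_R=\eta$.

Given a finite $k\leq\ell$ and a compact set $K\sub\R^d$, the continuity
of~$\cE$ provides $C>0$, $j\in\N$ and a finite $m\leq\ell$ such that
$\|\cE(f)\|_{C^k,K}\leq C\|f\|_{C^m,R_j}$ for all $f\in C^\ell(R,\R)$.
By (\ref{HB}),
\begin{equation}\label{bound}
\|\cE_0(\eta)\|_{C^k,K,q}\leq C\,\|\eta\|_{C^m,R_j,q}
\end{equation}
for every continuous seminorm~$q$ on~$F$. For $\gamma\in C^\ell(R,F)$,
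Lemma~\ref{convex} and (\ref{bound}) show that $(\cE_0(P_n(\gamma)))_{n\in\N}$
is a Cauchy sequence in $C^\ell(\R^d,F)$. By~\ref{seq}, it has a limit
$\cE_F(\gamma)$. The map $\cE_F$ is linear and inherits the estimates
(\ref{bound}), so it is continuous. Finally,
$\cE_F(\gamma)|_R=\lim_{n\to\infty}P_n(\gamma)=\gamma$.
\end{proof}

\end{document}
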